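\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Finite codimension in linearly compact algebras]
{Ideals and subalgebras of finite codimension in linearly compact algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman proved that ideals of finite codimension are open in every
topologically finitely generated pro-nilpotent algebra lying in a
``separative'' variety, such as that of associative, Lie or Jordan
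algebras. We show that this holds with no nilpotence assumption, for all
topologically finitely generated linearly compact algebras in such a variety.

The homogeneous varieties in which the same is true of all
\emph{subalgebras} of finite codimension, as in the Nikolov--Segal theorem
for groups, are shown to be exactly those in which the square of a finitely
generated algebra is finitely generated. Alternative and Jordan algebras
have this property; Lie algebras do not.

Finally, in an arbitrary pro-nilpotent algebra $A$, all ideals of finite
codimension are open if and only if $A/A^2$ is finite-dimensional. This
gives a necessary and sufficient condition on a variety for Bergman's
conclusion, and an example shows that it is weaker than separativity.
\end{abstract}
\maketitle

\section{Background: From Serre's theorem to that of Nikolov and Segal}
\label{S.intro}

Serre showed that subgroups of finite index in a topologically finitely
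generated pro-$p$ group are open. Much later, Nikolov and Segal \cite{NS}
proved the same for every topologically finitely generated profinite group.

Bergman \cite[Theorem~11]{B2} found a counterpart of Serre's theorem for not
necessarily associative algebras over a field $k$. It applies to the
varieties $\V$ that he calls \emph{separative}, which include associative
algebras, Lie algebras, and Jordan algebras in characteristic $\neq2$. If
$A\in\V$ is a topologically finitely generated inverse limit of
finite-dimensional \emph{nilpotent} algebras, it says that every
homomorphism from $A$ to a finite-dimensional algebra is continuous; that
is, every ideal of finite codimension is open. Some restriction on $\V$ is
needed \cite[Example~16]{B2}. Bergman asked whether nilpotence can be
dropped, whether inverse limits of finite-dimensional algebras can be
replaced by arbitrary linearly compact algebras, and whether ideals can be
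replaced by subalgebras \cite[Questions~24, 22 and~25]{B2}.

How much of the Nikolov--Segal theorem, then, is true for algebras?

For ideals, we shall see in Theorem~\ref{T.main} that nilpotence can be
dropped, that linear compactness of $A$ is enough, and that a local form of
separativity suffices. For subalgebras the answer depends on the variety,
and Theorem~\ref{T.sub} gives a complete classification of the homogeneous
varieties (over an infinite field, of all varieties) for which it is
positive. Separativity is not assumed there.

We then return to the pro-nilpotent case and look for the exact hypothesis.
Theorem~\ref{T.pronil} shows, over every field and with no identities
assumed, that the ideals of finite codimension in $A$ are all open if and
only if $\dim A/A^2<\infty$. Theorem~\ref{T.var} turns this into a criterion
on varieties. Over an uncountable field, it also shows that any variety
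satisfying the analog of Serre's theorem satisfies its non-nilpotent
extension, for limits of sequences of finite-dimensional algebras. We have
not been able to remove the two cardinality restrictions from that last
statement; see~\S\ref{S.qs}.

For \emph{associative} algebras, the conclusions of
Theorems~\ref{T.main} and~\ref{T.sub} are close to known facts, and we claim
little novelty for that case. One-sided ideals of finite codimension in a
finitely generated associative algebra are finitely generated, by Lewin's
form of the Schreier method \cite{Lewin}. Finite generation of ideals is a
standard way of proving them closed in the theory of coreflexive coalgebras
\cite{HR}. The passage from ideals to subalgebras in that case is noted in
\cite[\S8]{B2}. Our proof of Theorem~\ref{T.main} applies the first two of
these ideas to an algebra of multiplication operators. The sources of other
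ideas are noted where they are used.

\section{Review of linear compactness and free algebras}\label{S.review}

Throughout, $k$ is a field, and algebras need not be associative or unital.
We use the following facts, for which see \cite[\S2]{B2}. The linearly
compact spaces are the topological vector spaces isomorphic to a power $k^I$
of the discrete field $k$; such a space is metrizable if and only if $I$ is
countable. Closed subspaces, quotients by closed subspaces, and products of
linearly compact spaces are linearly compact. Within this class of spaces:
\begin{equation}\begin{minipage}[c]{26pc}\label{d.closed}
Finite-dimensional subspaces, images of continuous linear maps, and finite
sums of closed subspaces are closed. A subspace is open if and only if it is
closed and of finite codimension.
\end{minipage}\end{equation}
A subspace containing an open subspace is of course open. If $I$ is infinite,
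then $k^I$ has a nonzero linear functional vanishing on the elements of
finite support, and such a functional is discontinuous.

A \emph{linearly compact algebra} is a linearly compact space with a
continuous bilinear multiplication. It is \emph{topologically finitely
generated} if it has a dense finitely generated subalgebra. By a
\emph{pro-nilpotent} algebra we mean an inverse limit of finite-dimensional
nilpotent algebras. (For topologically finitely generated algebras,
``finite-dimensional'' can be omitted here, by the Remark following
\cite[Theorem~11]{B2}.) We write $A_{(n)}$ for the span of all products of
$n$ elements of $A$, however bracketed, and $A^2$ for $A_{(2)}$. The length
of a monomial $w$ is written $|w|$.

When a variety $\V$ and an integer $r\geq1$ are understood, $S$ denotes the
free algebra of $\V$ on $x_1,\dots,x_r$, and
\[
\Sh=\varprojlim S/S_{(n)}.
\]
This is a topologically finitely generated pro-nilpotent algebra in $\V$.
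The variety is \emph{homogeneous} if every multihomogeneous component of each
of its identities is again an identity. All varieties over an infinite field
are homogeneous. So are those of associative, alternative and Lie algebras
over any field, and that of Jordan algebras in characteristic $\neq2$
\cite{ZSSS}. If $\V$ is homogeneous, then $S=\bigoplus_{n\geq1}S_n$ is graded
by length and $\Sh=\prod_{n\geq1}S_n$.

\section{Operators on linearly compact spaces}\label{S.operators}

Let us first see why nilpotence should be irrelevant for a Lie algebra $A$
topologically generated by $g_1,\dots,g_r$. The operators
$\operatorname{ad}g_i$ generate an associative algebra $F$, and applying $F$
to the $g_i$ gives a dense subspace of $A$. An ideal of finite codimension is
an $F$-submodule of finite codimension. So the problem is one about modules,
and the next lemma solves it.

\begin{lemma}\label{L.module}
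Let $M$ be a linearly compact space, and $F$ a finitely generated unital
algebra of continuous linear operators on $M$. Suppose $FG$ is dense in $M$
for some finite-dimensional subspace $G$.

\textup{(i)} If $F=E+p_1F+\dots+p_sF$, where $E$ is a finite-dimensional
subspace and $p_i\in F$, then $p_1M+\dots+p_sM$ is open.

\textup{(ii)} Every $F$-submodule of finite codimension in $M$ is open.
\end{lemma}

\begin{proof}
(i): The subspace $EG+\sum p_iM$ is closed by~\eqref{d.closed} and contains
$FG$, so it is $M$. Thus the closed subspace $\sum p_iM$ has finite
codimension.

(ii): Let $K$ be such a submodule, and $I\subseteq F$ the annihilator of
$M/K$. Since $F/I$ embeds in $\operatorname{End}_k(M/K)$, we have $F=E+I$ for
a finite-dimensional subspace $E$ containing $1$. Let $(e_i)$ be a basis of
$E$ and $(t_j)$ a finite generating set of $F$. Choose $p_{ij}\in I$ with
$e_it_j-p_{ij}\in E$. Then $E+\sum p_{ij}F$ contains $1$ and is closed under
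right multiplication by each $t_j$, so it equals $F$. By~(i),
$\sum p_{ij}M$ is open, and it lies in $K$ because $p_{ij}\in I$.
\end{proof}

The following condition allows the lemma to be applied.

\begin{definition}\label{D.locsep}
A variety $\V$ is \emph{locally separative} if for every $r$ there is a $d$
such that each monomial of length $>1$ in $x_1,\dots,x_r$ is congruent,
modulo the identities of $\V$, to a linear combination of monomials $uv$ of
the same length with $\min(|u|,|v|)\leq d$.
\end{definition}

Separativity \cite[Definition~10]{B2} asks for an integer $e$ such that every
monomial $w$ of length $>1$ is congruent, modulo homogeneous identities, to a
linear combination of monomials each having a proper submonomial of length
at least $|w|-1-e$. If $uv$ is one of these, that submonomial lies in $u$ or
in $v$, and the other factor has length at most $1+e$. So separative
varieties are locally separative, with $d$ independent of $r$. In particular,
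this covers associative and Lie algebras, and Jordan algebras in
characteristic $\neq2$ \cite[Lemma~13 and Proposition~14]{B2}.

\section{The main theorem on ideals}\label{S.main}

\begin{theorem}\label{T.main}
Let $\V$ be a locally separative variety, and $A\in\V$ a linearly compact
algebra with a dense finitely generated subalgebra $D$. Then

\textup{(i)} Every subspace $K$ of finite codimension with $DK+KD\subseteq K$
is open. In particular, every ideal of finite codimension is open.

\textup{(ii)} Every $A_{(n)}$ is open.

\textup{(iii)} Every homomorphism from $A$ to an inverse limit of discrete
algebras, each finite-dimensional or nilpotent, is continuous.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_r$ generate $D$, let $G$ be their span, and take $d$ as in
Definition~\ref{D.locsep}. Let $t_1,\dots,t_m$ be the left and right
multiplications by the values at $(g_1,\dots,g_r)$ of the monomials of length
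$\leq d$, and let $F$ be the unital algebra they generate. By induction on
length, the value of every monomial lies in $FG$. Hence $FG\supseteq D$ is
dense.

A subspace $K$ as in~(i) is an $F$-submodule, so Lemma~\ref{L.module}(ii)
gives~(i). For~(ii), with $n\geq2$, apply Lemma~\ref{L.module}(i), taking for
the $p_i$ the products of $n-1$ of the $t_j$, and for $E$ the span of the
shorter products. Each $p_iA$ lies in $A_{(n)}$. Finally, (i) and~(ii) show
that homomorphisms to finite-dimensional and to nilpotent algebras have open
kernels, which gives~(iii).
\end{proof}

This contains Theorem~11 and Corollary~12 of \cite{B2}. It answers
Question~24 there, and the part of Question~22 concerning the domain,
affirmatively. For the strong form of the conclusion given in~(i), the
hypothesis on $\V$ cannot be weakened:

\begin{proposition}\label{P.converse}
Let $\V$ be homogeneous. If the first assertion of
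Theorem~\textup{\ref{T.main}(i)} holds for $A=\Sh$ and $D=S$, for every $r$,
then $\V$ is locally separative.
\end{proposition}

\begin{proof}
Put $P=S\Sh+\Sh S$. Every hyperplane containing $P$ is stable under
multiplication by $S$, hence open. So $P$ is closed, and since it contains
$S^2$, it contains $\prod_{n\geq2}S_n$.

Let $Q_{d,n}=\sum_{i\leq d,\ i<n}(S_iS_{n-i}+S_{n-i}S_i)$. For each element of
$P$ there is a $d$ such that, for all $n$, its component of degree $n$ lies in
$Q_{d,n}$. If Definition~\ref{D.locsep} fails for $r$, then for each $d$ there
are $n_d\geq2$ and $w_d\in S_{n_d}\setminus Q_{d,n_d}$, and necessarily
$n_d>d$. Summing the $w_d$ over an infinite set of $d$ for which the $n_d$ are
distinct, we get an element of $\prod_{n\geq2}S_n$ outside $P$, a
contradiction.
\end{proof}

\section{Subalgebras of finite codimension}\label{S.sub}

The Nikolov--Segal theorem is about all subgroups of finite index, so its
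literal analog is condition~(a) below.

\begin{theorem}\label{T.sub}
For a homogeneous variety $\V$, the following are equivalent.

\textup{(a)} In every topologically finitely generated linearly compact
algebra in $\V$, every subalgebra of finite codimension is open.

\textup{(b)} The same holds for the topologically finitely generated
pro-nilpotent algebras in $\V$.

\textup{(c)} If $D\in\V$ is finitely generated, then $D^2$ is a finitely
generated algebra.

\textup{(d)} If $D\in\V$ is finitely generated, then so is every subalgebra
of finite codimension in $D$.

These conditions imply that $\V$ is locally separative.
\end{theorem}

\begin{proof}
Passing to images and inverse images, we see that it is enough to verify (c)
or~(d) for the free algebras $S$. Since $S$ is graded with finite-dimensional
components,
\begin{equation}\begin{minipage}[c]{26pc}\label{d.square}
$S^2$ is finitely generated if and only if $(S^2)^2\supseteq S_n$ for all
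large $n$.
\end{minipage}\end{equation}

(a)$\implies$(b) is clear.

(b)$\implies$(c): Write $(S^2)^2=\bigoplus Q_n$ with $Q_n\subseteq S_n$, and
put $P=\prod_{n\geq2}S_n$. Then $PP\subseteq\prod Q_n$, so every subspace
between $\prod Q_n$ and $P$ is a subalgebra of $\Sh$. If $Q_n\neq S_n$ for
infinitely many $n$, then $\prod_{n\geq2}S_n/Q_n$ has a discontinuous
functional. Its kernel gives a subalgebra of finite codimension in $\Sh$ that
is not open. So (b) implies the condition in~\eqref{d.square}.

(c)$\implies$(d): Put $S^{(0)}=S$ and $S^{(j+1)}=(S^{(j)})^2$. By~(c) and
induction, each $S^{(j)}$ is finitely generated and of finite codimension in
$S$. Also $S^{(j)}\subseteq S_{(2^j)}$.

Let $H\subseteq S$ be a subalgebra of finite codimension, and $\gr H$ the span
of the top-degree components of its nonzero elements. This is a graded
subalgebra. For each $n$, the intersections of $H$ and of $\gr H$ with
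$S_1+\dots+S_n$ have the same dimension, so $\gr H$ has finite codimension.
Being graded, it contains $S_{(2^j)}$, and hence $S^{(j)}$, for some $j$.
Therefore $\gr H$ is generated by finitely many nonzero homogeneous elements
$u_i$. Choose $h_i\in H$ with top component $u_i$. The top component of any
nonzero $h\in H$ is a linear combination of monomials in the $u_i$, all of
the degree of $h$. Subtracting from $h$ the same expression in the $h_i$
lowers its degree. By induction, the $h_i$ generate $H$.

(d)$\implies$(c) holds because $D^2$ has finite codimension in $D$.

We next show that (c) implies local separativity. Apply~\eqref{d.square} to
the free algebra $S'$ on $x_1,\dots,x_r,y$, obtaining $m\geq2$ such that every
monomial of length $>m$ lies in $(S'^{\,2})^2$. Let $w$ be a monomial in
$x_1,\dots,x_r$ with $|w|\geq m$. By homogeneity, each of $wy$ and $yw$ equals
in $S'$ a linear combination of products $uu'$ of monomials of length
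$\geq2$, where $uu'$ has the same multidegree as $wy$. In each such product,
one factor is free of $y$, and has length at most $|w|-1$. Substituting
elements of $S$ for $y$, we get
\[
wS+Sw\ \subseteq\ \sum_{|v|<|w|}(vS+Sv),
\]
where $v$ ranges over monomials in $x_1,\dots,x_r$. By induction on $|w|$, it
follows that $S^2=\sum_{|v|<m}(vS+Sv)$. Taking homogeneous components gives
Definition~\ref{D.locsep} with $d=m-1$.

(d)$\implies$(a): Let $D$ be a dense finitely generated subalgebra of $A$, and
$H\subseteq A$ a subalgebra of finite codimension. Then $D_0=D\cap H$ has
finite codimension in $D$, so it is finitely generated. Its closure $A_0$ is a
subalgebra. Writing $D=C+D_0$ with $C$ finite-dimensional, we get $A=C+A_0$
from~\eqref{d.closed}, so $A_0$ is open. Now $H\cap A_0$ has finite
codimension in $A_0$ and is stable under multiplication by $D_0$. As $\V$ is
locally separative, Theorem~\ref{T.main}(i) shows that $H\cap A_0$ is open in
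$A_0$. Hence $H$ is open in $A$.
\end{proof}

For associative algebras, (d) is due to Lewin. See \cite{MR} for its history,
and for its failure for Lie algebras.

\begin{corollary}\label{C.Jordan}
Let $A$ be a topologically finitely generated linearly compact algebra that
is associative, or alternative, or Jordan with $\operatorname{char}k\neq2$.
Then every subalgebra of finite codimension in $A$ is open.
\end{corollary}

\begin{proof}
We verify the condition in~\eqref{d.square}, using four classical results,
all in \cite{ZSSS}. Put $I=S^2$.

In an alternative algebra, the square of an ideal is an ideal; and a finitely
generated alternative algebra that is nil of bounded index is nilpotent
(Shirshov). Thus $S/I^2$, which satisfies $x^4=0$, is nilpotent. This includes
the associative case.

In a Jordan algebra in characteristic $\neq2$, the cube $I^3=I^2I$ of an ideal
is an ideal; and a finitely generated solvable Jordan algebra is nilpotent
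(Zhevlakov). Since $S^{(3)}=I^2I^2\subseteq I^3$, the algebra $S/I^3$ is
solvable, hence nilpotent, and $I^3\subseteq I^2$.
\end{proof}

Together with Example~\ref{E.Lie} below, this answers
\cite[Question~25]{B2} for each of the familiar varieties considered there.

\section{An open mapping theorem for bilinear maps}\label{S.bilinear}

Without identities, $A^2$ is merely the span of the values of a continuous
bilinear map, and \cite[Example~16]{B2} shows that such a span need not be
closed. We shall prove that it \emph{is} closed if it has finite codimension,
as with the range of a bounded operator between Banach spaces. Over a
countable field we use Baire category, much as measurability is used for
profinite groups in \cite{Anderson}. Over an uncountable field we linearize
the map at a generic point.

The linearization rests on the following lemma. In characteristic $0$ it is
an instance of generic smoothness, as in Terracini's lemma; the point is that
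for bilinear maps inseparability cannot occur. (For quadratic maps of
Jacobian rank at most $2$ in characteristic $\neq2$, compare \cite{dB}.)

\begin{lemma}\label{L.Jacobian}
Let $k$ be infinite, and $\mu:U\times V\to W$ a bilinear map of
finite-dimensional spaces. If no nonzero polynomial on $W$ vanishes on the
image of $\mu$, then $\mu(a,V)+\mu(U,b)=W$ for some $a\in U$ and $b\in V$.
\end{lemma}

\begin{proof}
For $x=(a,b)$, let $J_x(u,v)=\mu(a,v)+\mu(u,b)$ be the differential of $\mu$
at $x$. It depends linearly on $x$, and $J_x(y)=J_y(x)$. The hypothesis says
that the coordinates of $\mu$ are algebraically independent, and the
conclusion says that some minor of $J_x$ of size $\dim W$ is a nonzero
polynomial in $x$. So we may assume $k$ algebraically closed.

Call $x$ \emph{regular} if the rank of $J_x$ is as large as possible. Regular
points form a dense Zariski-open set. We claim that for every bilinear map,
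\begin{equation}\begin{minipage}[c]{26pc}\label{d.fiber}
if $x$ is regular, then the fiber of $\mu$ through $x$ has dimension at least
$\dim\ker J_x$ at $x$.
\end{minipage}\end{equation}
This will suffice. Indeed, our $\mu$ is dominant, so at a general point $x$
the fiber has dimension $\dim(U\times V)-\dim W$, and then~\eqref{d.fiber}
forces $J_x$ to be surjective.

We prove~\eqref{d.fiber} by induction on $\dim(U\times V)$, assuming, as we
may, that the values of $\mu$ span $W$. If $J_x$ is surjective, the fiber is
defined by $\dim W$ equations, and the claim follows. Otherwise, choose a
nonzero functional $\varphi$ on $W$ with $\varphi J_x=0$. Let $U_0$ and $V_0$
be the left and right kernels of the nonzero bilinear form $\varphi\mu$, and
put $Z=U_0\times V_0$. Then $Z$ is a proper subspace, and $z\in Z$ if and only
if $\varphi J_z=0$. In particular, $x\in Z$.

Let $z\in Z$ be regular and $h\in\ker J_z$. We assert that
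$J_y(h)\in\im J_z$ for every $y\in U\times V$. (This step is familiar from
Flanders's work on spaces of matrices of bounded rank \cite{Flanders}.) If
not, choose $y_1,\dots,y_\rho$ mapped by $J_z$ to a basis of $\im J_z$. The
vectors
\[
(J_z+tJ_y)(y_1),\ \dots,\ (J_z+tJ_y)(y_\rho),\ J_y(h)
\]
are independent for $t=0$, hence for some $t\neq0$. Since
$(J_z+tJ_y)(h)=tJ_y(h)$, the map $J_{z+ty}$ then has rank $>\rho$, contrary to
the regularity of $z$. This proves the assertion. It follows that
$\varphi J_h(y)=\varphi J_y(h)=0$ for all $y$, so $h\in Z$.

Thus, at each regular $z\in Z$, the differential of the bilinear map $\mu|_Z$
has kernel exactly $\ker J_z$. These points $z$ form a nonempty open subset of
$Z$ on which that differential has constant rank, so they are regular for
$\mu|_Z$. The inductive hypothesis, applied to $\mu|_Z$ at $x$,
gives~\eqref{d.fiber}.
\end{proof}

A \emph{polynomial function} on a linearly compact space will mean a
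polynomial in finitely many continuous linear functionals. We shall use the
following observation.
\begin{equation}\begin{minipage}[c]{26pc}\label{d.generic}
If $k$ is uncountable, then for any countable family of nonzero polynomial
functions on a metrizable linearly compact space, there is a point at which
none of them vanishes.
\end{minipage}\end{equation}
To see this, identify the space with $k^I$, $I$ countable, and take a point
whose coordinates are algebraically independent over the countable field
generated by all the coefficients.

\begin{lemma}\label{L.generic}
Let $k$ be uncountable, and $\mu:U\times V\to W$ a continuous bilinear map of
metrizable linearly compact spaces. If no nonzero polynomial function on $W$
vanishes on the image of $\mu$, then $\mu(a,V)+\mu(U,b)=W$ for some $a\in U$
and $b\in V$.
\end{lemma}

\begin{proof}
Let $W'$ be an open subspace of $W$. By continuity, $\mu$ takes some product
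$U'\times V'$ of open subspaces into $W'$. As $U'$ and $V'$ have finite
codimension, continuity in each variable lets us shrink them so that
$\mu(U',V)$ and $\mu(U,V')$ lie in $W'$. Apply Lemma~\ref{L.Jacobian} to the
induced map $U/U'\times V/V'\to W/W'$. We get a nonzero polynomial function on
$U\times V$, a minor, whose nonvanishing at $(a,b)$ ensures that
$\mu(a,V)+\mu(U,b)$ maps onto $W/W'$.

Now let $W'$ run through a countable neighborhood basis of $0$, and choose
$(a,b)$ by~\eqref{d.generic}. Then $\mu(a,V)+\mu(U,b)$ is dense, and it is
closed by~\eqref{d.closed}.
\end{proof}

\begin{proposition}\label{P.open}
Let $k$ be any field, and $\mu:U\times V\to W$ a continuous bilinear map of
metrizable linearly compact spaces. Suppose the span $E$ of its values has
finite codimension in $W$. Then $E$ is open, and there is an $N$ such that
every element of $E$ is a sum of $N$ values of $\mu$.

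If $k$ is uncountable, then $E=\sum_i\bigl(\mu(a_i,V)+\mu(U,b_i)\bigr)$ for
finitely many $a_i\in U$ and $b_i\in V$.
\end{proposition}

\begin{proof}
Let $\mu_N:U^N\times V^N\to W$ be the bilinear map
$((a_i),(b_i))\mapsto\sum\mu(a_i,b_i)$, and $E_N$ its image. Then
$E=\bigcup_NE_N$.

Suppose first that $k$ is countable (possibly finite), so that $U$, $V$ and
$W$ are Polish groups. Each $E_N$ is analytic, and so has the Baire property
\cite[Theorem~21.6]{Kechris}. Countably many cosets of $E$ cover $W$, so some
$E_N$ is nonmeager. By Pettis's theorem \cite[Theorem~9.9]{Kechris}, the set
of differences of a nonmeager set with the Baire property is a neighborhood
of $0$. Hence $E_{2N}$ contains an open subspace $W'$. Thus $E$ is open, and
$E=E_{2N+m}$ where $m=\dim E/W'$.

Suppose next that $k$ is uncountable. Write $W=E\oplus C$ with $C$
finite-dimensional. The metrizable linearly compact space $W/C$ is the union
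of the images of the $E_N$. By~\eqref{d.generic}, there is an $N$ such that no
nonzero polynomial function on $W/C$ vanishes on the image of $E_N$. Apply
Lemma~\ref{L.generic} to the composite of $\mu_N$ with $W\to W/C$. We obtain
$a_i$ and $b_i$ such that $T=\sum_{i\leq N}(\mu(a_i,V)+\mu(U,b_i))$ satisfies
$T+C=W$. Since $T\subseteq E$, we have $T=E$. So $E=E_{2N}$, and $E$ is open
by~\eqref{d.closed}.
\end{proof}

\section{Pro-nilpotent algebras in arbitrary varieties}\label{S.pronil}

\begin{theorem}\label{T.pronil}
For a pro-nilpotent algebra $A$ over any field $k$, the following are
equivalent.

\textup{(a)} Every ideal of finite codimension in $A$ is open.

\textup{(b)} Every homomorphism from $A$ to the $1$-dimensional algebra with
zero multiplication is continuous.

\textup{(c)} $A/A^2$ is finite-dimensional.

\textup{(d)} Every $A_{(n)}$ is open.

When these hold, there is an $N$ such that every element of $A^2$ is a sum of
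$N$ products. If moreover $k$ is uncountable, then $A^2=\sum_i(a_iA+Ab_i)$ for
finitely many $a_i,b_i\in A$.
\end{theorem}

\begin{proof}
(a)$\implies$(b) is clear.

(b)$\implies$(c): The homomorphisms in~(b) are the linear functionals
vanishing on $A^2$. If all are continuous, then $A^2$ is closed, and $A/A^2$
is a linearly compact space with no discontinuous functional. So it is
finite-dimensional.

(c)$\implies$(d): Write $A=C+A^2$ with $C$ finite-dimensional. By
multilinearity, $A_{(n)}$ is spanned modulo $A_{(n+1)}$ by the products of $n$
elements of $C$. Hence every $A_{(n)}$ has finite codimension, and its closure
is open. The kernel of each projection of $A$ to a nilpotent algebra of the
inverse system contains one of these closures. So they form a countable
neighborhood basis of $0$, and $A$ is metrizable.

Let $n\geq2$, and assume inductively that $A_{(1)},\dots,A_{(n-1)}$ are open,
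hence linearly compact. Then $A_{(n)}$ is the span of the values of the
continuous bilinear map
\[
\prod_{0<i<n}A_{(i)}\ \times\prod_{0<i<n}A_{(n-i)}\ \longrightarrow\ A,
\qquad((a_i),(b_i))\longmapsto\sum a_ib_i.
\]
By Proposition~\ref{P.open}, it is open. The case $n=2$ also gives the last
two assertions of the theorem.

(d)$\implies$(a): Every finite-dimensional homomorphic image of an inverse
limit of nilpotent algebras is nilpotent \cite[Theorem~10(iii)]{B1}. So an
ideal of finite codimension contains some $A_{(n)}$.
\end{proof}

Thus the kind of discontinuous homomorphism found in
\cite[Examples~16 and~17]{B2} is present whenever any kind is. For varieties
we obtain the following.

\begin{theorem}\label{T.var}
Consider the following conditions on a variety $\V$.

\textup{(a)} In every topologically finitely generated pro-nilpotent algebra
in $\V$, every ideal of finite codimension is open.

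\textup{(b)} For every $r$, the space $\Sh/\Sh^2$ is finite-dimensional.

\textup{(c)} For every $r$ there is an $N$ such that, in each nilpotent
algebra $B\in\V$ generated by $r$ elements, every element of $B^2$ is a sum of
$N$ products.

\textup{(d)} In every topologically finitely generated inverse limit of a
sequence of finite-dimensional algebras in $\V$, nilpotent or not, every ideal
of finite codimension is open.

Over every field, \textup{(d)}$\implies$\textup{(a)}$\iff$\textup{(b)}%
$\implies$\textup{(c)}. If $k$ is finite, then \textup{(a)--(c)} are
equivalent. If $k$ is uncountable, all four conditions are equivalent.
\end{theorem}

\begin{proof}
Let $A\in\V$ be pro-nilpotent and topologically generated by $r$ elements.
The resulting homomorphism $S\to A$ extends to a continuous homomorphism
$\Sh\to A$. Its image is dense and closed, so it is surjective. Hence
(a)$\iff$(b) and (b)$\implies$(c) follow from Theorem~\ref{T.pronil}. Also,
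$A$ is the inverse limit of its quotients by the closures of the $A_{(n)}$,
which are finite-dimensional. So (d)$\implies$(a).

Assume~(c), and let $W$ be the kernel of $\Sh\to S/S^2$, an open subspace.
Consider the bilinear map $\Sh^N\times\Sh^N\to W$ given by
$((a_i),(b_i))\mapsto\sum a_ib_i$. (Here the exponent $N$ denotes a direct
power.) By~(c), its composite with each projection $W\to S^2/S_{(n)}$ is
surjective. If $k$ is finite, its image is compact and dense, hence is $W$. If
$k$ is uncountable, Lemma~\ref{L.generic} shows that its values span $W$.
Either way $\Sh^2=W$, which gives~(b).

It remains to prove (b)$\implies$(d) for uncountable $k$. Here $\V$ is
homogeneous. Fix $r$. By Theorem~\ref{T.pronil} there are $a_i,b_i\in\Sh$ such
that
\begin{equation}\label{d.linear}
\Sh=S_1+\sum_{i=1}^N(a_i\Sh+\Sh b_i).
\end{equation}

Let $B\in\V$ be finite-dimensional and generated by $g_1,\dots,g_r$. Call a
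tuple $(c_1,\dots,c_N,d_1,\dots,d_N)$ of elements of $B$ \emph{good} if no
proper subspace of $B$ contains the $g_j$ and is stable under left
multiplication by the $c_i$ and right multiplication by the $d_i$. A tuple is
good if and only if some $\dim B$ vectors, obtained by applying words in these
operators to the $g_j$, have nonzero determinant. These determinants are
polynomials in the tuple, with coefficients in $k$. We claim that one of them
is a nonzero polynomial.

Define a homomorphism $\theta:\Sh\to tB[[t]]$ by
\[
\theta\Bigl(\sum s_n\Bigr)=\sum s_n(g_1,\dots,g_r)\,t^n\qquad(s_n\in S_n).
\]
Let $M$ be the smallest $k[[t]]$-submodule of $B[[t]]$ that contains the
$tg_j$ and is stable under left multiplication by the $\theta(a_i)$ and right
multiplication by the $\theta(b_i)$. These multipliers are divisible by $t$,
so \eqref{d.linear} and induction give $\theta(\Sh)\subseteq M+t^nB[[t]]$ for
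all $n$. By the Krull intersection theorem, $\theta(\Sh)\subseteq M$. But
$\theta(S)$ spans $B\otimes k((t))$ over $k((t))$. Hence the tuple of the
$\theta(a_i)$ and $\theta(b_i)$ is good over that field, which proves the
claim.

Now let $A$ be as in~(d), topologically generated by $g_1,\dots,g_r$, and
write it as the limit of a sequence of finite-dimensional quotients $B_n$. By
the claim and~\eqref{d.generic}, there is a tuple of $2N$ elements of $A$
whose image in every $B_n$ is good. Let $F$ be the unital algebra generated by
the corresponding $2N$ multiplication operators, and $G$ the span of the
$g_j$. Then $FG$ is dense in $A$, and Lemma~\ref{L.module}(ii) gives~(d).
\end{proof}

\section{Counterexamples}\label{S.cegs}

We have met three conditions on a variety: that of Theorem~\ref{T.sub}, local
separativity, and that of Theorem~\ref{T.var}(a). For homogeneous varieties
each implies the next. Our two examples show that neither implication can be
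reversed.

\begin{example}\label{E.Lie}
Over any field there is a metabelian pro-nilpotent Lie algebra, topologically
generated by two elements, which has a non-open subalgebra of codimension $2$,
and a discontinuous homomorphism to a linearly compact Lie algebra.
\end{example}

\begin{proof}
Let $A=kx\oplus k[[t]]$, with $k[[t]]$ an abelian ideal and $[x,f]=tf$. It is
the inverse limit of the nilpotent algebras $kx\oplus k[t]/(t^n)$, and is
topologically generated by $x$ and $1$. If $\varphi$ is a discontinuous
functional on $k[[t]]$, then $\ker\varphi$ is a non-open subalgebra of
codimension $2$.

Let $B=kx\oplus k^{\mathbb N}$, with $k^{\mathbb N}$ an abelian ideal and
$[x,(c_n)_{n\geq0}]=(c_{n+1})_{n\geq0}$. The linear map fixing $x$ and sending
$f$ to $(\varphi(t^nf))_{n\geq0}$ is a discontinuous homomorphism $A\to B$.
\end{proof}

So the part of \cite[Question~22]{B2} concerning the codomain has a negative
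answer.

The next example shows that infinite series may serve as the multipliers
in~\eqref{d.linear} when no finite set of monomials will do.

\begin{example}\label{E.det}
Over any field there is a variety which satisfies condition~\textup{(a)} of
Theorem~\textup{\ref{T.var}}, but is not locally separative.
\end{example}

\begin{proof}
Let $X=k^2$. Let $M=\bigoplus_{n\geq0}M_n$ be the tensor algebra on a copy of
$X$, regarded as a vector space, and let $W$ have basis $w_0,w_1,\dots$. Make
$B=X\oplus M\oplus W$ an algebra by setting $\xi\cdot m=\xi\otimes m$ for
$\xi\in X$ and $m\in M$, and
\[
(\xi_1\otimes\dots\otimes\xi_n)\cdot(\eta_1\otimes\dots\otimes\eta_n)
=\prod_{p=1}^n\det(\xi_p,\eta_p)\;w_n\qquad(n\geq0)
\]
on $M_n\times M_n$. All other products among $X$, the $M_n$ and $W$ are zero.
Let $\V$ be the variety generated by $B$.

For a possibly empty word $u=u_1\dots u_n$ in the variables, and a variable
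$z$, call the monomial $[u;z]=u_1(u_2(\dots(u_nz)))$ a \emph{comb}. We have
$B^2B\subseteq W$ and $BW=WB=0$. Hence every monomial of length $>1$ either
vanishes in $\V$ or is a product of two combs.

Substitute $x\mapsto e_1+1$ and $y\mapsto e_2$, where $e_1,e_2$ is the
standard basis of $X$ and $1\in M_0$. The $M$-component of a comb of length
$l$ then lies in $M_{l-1}$, so a product of combs of unequal lengths has zero
$W$-component. But $[x^n;x]\,[y^n;x]$ takes the value $w_n$ for each $n\geq1$.
Thus $\V$ is not locally separative.

To verify Theorem~\ref{T.var}(b), fix $r$. It is enough to find a finite set
$\Sigma\subseteq\Sh$ such that the closed subspace
$T=\sum_{a\in\Sigma}(a\Sh+\Sh a)$ contains every product of two combs. For
then $T$ contains the closure of $S^2$, which is open, and $T\subseteq\Sh^2$.

Take commuting indeterminates $\delta_{ij}$ for $1\leq i<j\leq r$, say $s$ in
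number, and put $\delta_{ji}=-\delta_{ij}$ and $\delta_{ii}=0$. For words
$u=x_{i_1}\dots x_{i_n}$ and $v=x_{j_1}\dots x_{j_n}$ with $n\geq1$, let
$\Delta(u,v)=\prod_p\delta_{i_pj_p}$. Evaluation in $B$ shows the following.
\begin{equation}\begin{minipage}[c]{26pc}\label{d.Delta}
For fixed words $u',v'$ and variables $z,z'$, the element
$[uu';z]\,[vv';z']$ of $S$ depends only on $\Delta(u,v)$. It changes sign when
$\Delta(u,v)$ does, and is $0$ if $\Delta(u,v)=0$.
\end{minipage}\end{equation}

Choose $p_0\geq1$ with $\sum_{p\geq p_0}(p+1)^s2^{-p}\leq1$. For $i<j$, let
$\mathcal D_{ij}$ be the set of monomials $\Delta$ in the $\delta$'s in which
the exponent $p(\Delta)$ of $\delta_{ij}$ is at least $p_0$, and no other
exponent is larger. At most $(p+1)^s$ of these have $p(\Delta)=p$, so
$\sum_\Delta2^{-p(\Delta)}\leq1$. By the converse of Kraft's inequality
\cite[Theorem~5.2.2]{CT}, there are words $c_\Delta$ in $x_i$ and $x_j$, of
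lengths $p(\Delta)$, none of which is a prefix of another. Let $\bar c_\Delta$
be $c_\Delta$ with $x_i$ and $x_j$ interchanged. Extend $c_\Delta$ and
$\bar c_\Delta$ on the right to words $u_\Delta$ and $v_\Delta$ of equal
length with $\Delta(u_\Delta,v_\Delta)=\pm\Delta$.

If $\Delta'\neq\Delta$ in $\mathcal D_{ij}$, then $c_{\Delta'}$ and $c_\Delta$
differ in some position, so $u_{\Delta'}$ and $v_\Delta$ have the same letter
in that position. For each variable $z$, put
\[
a_{ij,z}=\sum_{\Delta\in\mathcal D_{ij}}[u_\Delta;z]\ \in\ \Sh.
\]
By~\eqref{d.Delta}, for $\Delta\in\mathcal D_{ij}$ and any word $v'$, only one
term of this series contributes to either of the products
\begin{equation}\label{d.select}
\begin{aligned}
a_{ij,z}\,[v_\Delta v';z']&=[u_\Delta;z]\,[v_\Delta v';z'],\\
[v_\Delta v';z']\,a_{ij,z}&=[v_\Delta v';z']\,[u_\Delta;z].
\end{aligned}
\end{equation}

Let $\Sigma$ consist of the $a_{ij,z}$ and the combs $[u;z]$ with
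$|u|\leq sp_0$. Consider a nonzero product of two combs, neither of them in
$\Sigma$. Up to the order of the factors, it has the form $[u;z]\,[vv';z']$
with $|u|=|v|>sp_0$. Then $\Delta(u,v)=\pm\Delta$ for a monomial $\Delta$
whose largest exponent is at least $p_0$, so $\Delta$ lies in some
$\mathcal D_{ij}$. By~\eqref{d.Delta}, our product is, up to sign, one of the
two in~\eqref{d.select}. Hence it lies in $T$.
\end{proof}

\section{Some questions}\label{S.qs}

For subalgebras, Theorem~\ref{T.sub} shows that the pro-nilpotent case decides
the general one. For ideals we have proved this only in part.

\begin{question}\label{Q.transfer}
Let $k$ be infinite, and let $\V$ satisfy condition~\textup{(a)} of
Theorem~\textup{\ref{T.var}}. Is every ideal of finite codimension open in
every topologically finitely generated linearly compact algebra in $\V$?
\end{question}

The answer is yes if $\V$ is locally separative. It is also yes if $k$ is
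uncountable and the algebra is the limit of a sequence of finite-dimensional
algebras. Our proof in the second case chooses a point off one hypersurface
for each finite-dimensional quotient, and this may be impossible when there
are as many quotients as elements of $k$.

One may also look for a version of Theorem~\ref{T.pronil} for subalgebras. The
argument for (b)$\implies$(c) in Theorem~\ref{T.sub} suggests the following.

\begin{question}\label{Q.sub}
Let $A$ be a pro-nilpotent algebra in which $P/P^2$ is finite-dimensional for
every open ideal $P$. Is every subalgebra of finite codimension in $A$ open?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anderson} M.\,P. Anderson,
\emph{Subgroups of finite index in profinite groups},
Pacific J. Math. \textbf{62} (1976), no.~1.

\bibitem{B1} G.\,M. Bergman,
\emph{Homomorphic images of pro-nilpotent algebras},
Illinois J. Math. \textbf{55} (2011); arXiv:0912.0020.

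\bibitem{B2} G.\,M. Bergman,
\emph{Continuity of homomorphisms on pro-nilpotent algebras},
Illinois J. Math. \textbf{55} (2011), 749--770; arXiv:1007.0223.
(Results are numbered as in the arXiv version.)

\bibitem{dB} M. de Bondt,
\emph{Quadratic polynomial maps with Jacobian rank two}, arXiv:1601.00579.

\bibitem{CT} T.\,M. Cover and J.\,A. Thomas,
\emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Flanders} H. Flanders,
\emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{HR} R.\,G. Heyneman and D.\,E. Radford,
\emph{Reflexivity and coalgebras of finite type},
J. Algebra \textbf{28} (1974), 215--246.

\bibitem{Kechris} A.\,S. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Lewin} J. Lewin,
\emph{Free modules over free algebras and free group algebras: the Schreier
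technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem{MR} P. Mayr and N. Ru\v{s}kuc,
\emph{Presentations for subrings and subalgebras of finite co-rank},
arXiv:1709.04435.

\bibitem{NS} N. Nikolov and D. Segal,
\emph{On finitely generated profinite groups. I. Strong completeness and
uniform bounds}, Ann. of Math. (2) \textbf{165} (2007), 171--238.

\bibitem{ZSSS} K.\,A. Zhevlakov, A.\,M. Slin'ko, I.\,P. Shestakov and
A.\,I. Shirshov, \emph{Rings That Are Nearly Associative},
Academic Press, 1982.

\end{thebibliography}

\end{document}
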